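\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\spa}{\operatorname{span}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Flat minimal tori in compact symmetric spaces\\
need not be homogeneous}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flat minimal surfaces in round spheres, and flat totally real minimal
surfaces in complex projective spaces, are pieces of orbits of groups
of isometries. We show that this rigidity does not extend to compact
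symmetric spaces, and that it already fails in rank two. We construct
isometric minimal deformations of homogeneous flat tori in quaternionic
and complex Grassmannians along which the length of the second
fundamental form becomes nonconstant. Moreover, up to an additive
constant and a small factor, the squared length of the second
fundamental form of a flat minimal surface in a complex Grassmannian
can be any prescribed trigonometric polynomial.
\end{abstract}

Must a flat minimal surface in a compact symmetric space be
homogeneous? Here an isometric immersion $f\colon M^2\to\tilde M$ is
called \emph{homogeneous} if its image is an open piece of an orbit of
a Lie group of isometries of $\tilde M$. The second fundamental form
$\alpha_f$ of such a surface has constant length.

The question belongs to the classification problem for minimal surfaces
of constant curvature. Kenmotsu \cite{Ke1} determined the minimal
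isometric immersions of the Euclidean plane into round spheres, and
Bryant \cite{Br} classified, locally and in any codimension, all minimal
surfaces of constant curvature in spheres. They are all homogeneous. In
complex projective spaces the flat totally real minimal surfaces were
determined by Kenmotsu \cite{Ke2}, the minimal two-spheres of constant
curvature by Bolton, Jensen, Rigoli and Woodward \cite{BJRW}, and the
minimal surfaces with constant curvature and constant Kaehler angle by
Ohnita \cite{Oh}. Again, only homogeneous surfaces occur.

In higher rank the case of positive curvature is known to be different.
Chi and Zheng \cite{CZ} found nonhomogeneous holomorphic two-spheres of
constant curvature in the Grassmannian $G_2(\C^4)$. This mechanism has
no flat counterpart, since by Calabi \cite{Ca} a holomorphic curve in a
complex projective space, and hence in a complex Grassmannian, is never
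flat. To our knowledge, no nonhomogeneous flat minimal surface was known
in any compact symmetric space. The purpose of this paper is to produce
them.

We first recall the known surfaces, in the form in which they will be
used.
\vspace{1ex}

\noindent\underline{\bf Examples}: Let $\sigma$ be a probability measure
with finite support on the unit circle $\Sf^1\subset\C$, whose variable
is denoted by $\mu$, and assume that
$\int\mu\,d\sigma=\int\mu^2\,d\sigma=0$. For $z\in\C$ set
\begin{equation}\label{E}
E(z)=\exp(\mu z-\mu^{-1}\bar z).
\end{equation}
This is a function of $\mu$ of modulus one. The lines
$\C E(z)\subset L^2(\sigma)$ describe a flat totally real minimal
surface in the projective space of $L^2(\sigma)$. It is homogeneous
because $E(z+w)=E(w)E(z)$.
\vspace{1ex}

Our surfaces are obtained by taking two copies of one of these and
adding a moving line, or a moving quaternionic line. We denote by
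$G_k(\C^N)$ and $G_k(\Hq^N)$ the Grassmannians of $k$-dimensional
complex and quaternionic subspaces. They have rank $k$ if $N\geq 2k$.

\begin{theorem}\label{main}
There is an integer $N_0$ with the following property. Let $\tilde M$ be
either $G_k(\Hq^N)$ with $k\geq 2$ or $G_k(\C^N)$ with $k\geq 3$, where
$N-k\geq N_0$. Then there are a flat torus $T^2$ and a real analytic
family $f_\tau\colon T^2\to\tilde M$, $0\leq\tau\leq 1/2$, of minimal
isometric immersions such that:
\begin{itemize}
\item[(i)] The immersion $f_0$ is homogeneous.
\item[(ii)] For $\tau>0$ the function $\|\alpha_{f_\tau}\|$ is not
constant on any open subset. In particular, no piece of $f_\tau$ is
homogeneous.
\item[(iii)] No two members of the family are congruent, even after
composition with an isometry of $T^2$.
\end{itemize}
In the complex case the immersions are totally real.
\end{theorem}

Thus the answer to the initial question is negative, and already so in
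the rank two spaces $G_2(\Hq^N)$. If the rank is allowed to grow, the
function $\|\alpha_f\|$ can be essentially prescribed. By a
trigonometric polynomial on $\R^2$ we mean a finite linear combination
of characters, with no periodicity assumed.

\begin{theorem}\label{presc}
Let $q$ be a real trigonometric polynomial on $\R^2$. Then there is a
complex Grassmannian $\tilde M$, with a constant multiple of its standard
metric, such that for every sufficiently small $\epsilon$ there is a
totally real minimal isometric immersion $f\colon\R^2\to\tilde M$ with
$$
\|\alpha_f\|^2=C+\epsilon q
$$
for some constant $C$.
\end{theorem}

In particular, there are flat minimal surfaces that are not invariant,
even locally, under any one-parameter group of isometries acting
nontrivially on them.

Three known ideas enter the construction. Enlarging a harmonic subbundle
by a holomorphic line is due to Burstall and Wood \cite{BW}, and is a
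case of Uhlenbeck's addition of a uniton \cite{Uh}. In general this
operation changes the induced metric. We keep the metric fixed by means
of a cancellation that is a weighted version of the one in Golay's
complementary sequences \cite{Go}. The passage to finite dimension uses a
quadrature formula of Tchakaloff type \cite{Tc}.

\section{The proof}

Hermitian products are linear in the first argument. The tangent space
of $G_k(\C^N)$ at $V$ is $\mathrm{Hom}(V,V^\perp)$, and we use the metric
$\|X\|^2=\tr X^*X$. A smooth map $f\colon\C\to G_k(\C^N)$ is regarded as
a subbundle $V$ of the trivial bundle. Let $\pi$ and $\pi^\perp$ be the
orthogonal projections onto $V$ and $V^\perp$. Writing
$\partial=\partial/\partial z$, we define bundle maps
$A',A''\colon V\to V^\perp$ by
$$
A'v=\pi^\perp\partial v\;\;\mbox{and}\;\;A''v=\pi^\perp\bar\partial v.
$$
If $z=x+iy$, then $f_x=A'+A''$ and $f_y=i(A'-A'')$. The map $f$ is
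harmonic if and only if $A'$ is holomorphic, that is,
\begin{equation}\label{harm}
\pi^\perp\bar\partial(A'v)=A'(\pi\bar\partial v)
\end{equation}
for all sections $v$ of $V$; see \cite{BW}. The difference of the two
sides is tensorial in $v$, so it suffices to check \eqref{harm} on a
frame. We set
$$
P=A'^*A'\;\;\mbox{and}\;\;Q=A''^*A''.
$$

\begin{lemma}\label{gauss}
Assume that $f$ is harmonic, that $A''^*A'=0$ and that $e=\tr P+\tr Q$ is
a positive constant. Then $f$ is a minimal immersion with induced metric
$e|dz|^2$, and
\begin{equation}\label{alpha}
\|\alpha_f\|^2=\frac{8}{e^2}\left(\tr P^2+\tr Q^2-\tr PQ\right).
\end{equation}
It is totally real if $\tr P=\tr Q$.
\end{lemma}

\begin{proof}
Set $X=f_x$ and $Y=f_y$. From $A''^*A'=0$ we have $\|X\|^2=\|Y\|^2=e$ and
$\<X,Y\>=0$. Hence $f$ is conformal and harmonic, and thus minimal. The
Kaehler form takes the value $\tr P-\tr Q$ on $(X,Y)$.

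The curvature tensor of the Grassmannian satisfies
$$
2\<R(X,Y)Y,X\>=\|X^*Y-Y^*X\|^2+\|XY^*-YX^*\|^2.
$$
In our case
$$
X^*Y-Y^*X=2i(P-Q)\;\;\mbox{and}\;\;
XY^*-YX^*=-2i(A'A'^*-A''A''^*).
$$
Using $A''^*A'=0$ again, we obtain
$$
\<R(X,Y)Y,X\>=4\left(\tr P^2+\tr Q^2-\tr PQ\right).
$$
Since the surface is flat and minimal, the Gauss equation gives
$\|\alpha_f\|^2=2\<R(X,Y)Y,X\>/e^2$, and \eqref{alpha} follows.
\end{proof}

Let $m$ be the normalized Lebesgue measure on $\Sf^1$.

\begin{lemma}\label{quad}
Let $\mathcal F$ be a finite dimensional space of continuous functions on
$\Sf^1$. Then there is a probability measure $\sigma$, invariant under
$\mu\mapsto-\mu$ and supported on a finite subset of $\Sf^1\cap\Q(i)$,
such that $\int\varphi\,d\sigma=\int\varphi\,dm$ for all
$\varphi\in\mathcal F$.
\end{lemma}

\begin{proof}
After enlarging $\mathcal F$ we may assume that it contains the constants
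and is invariant under conjugation and under $\mu\mapsto-\mu$. Let
$\varphi_1,\dots,\varphi_d$ be a basis of the real functions in
$\mathcal F$ with mean zero. Set $\Phi=(\varphi_1,\dots,\varphi_d)$ and
$T=\Sf^1\cap\Q(i)$.

Suppose that the origin is not in the convex hull of $\Phi(T)$. Then a
nontrivial linear combination of the $\varphi_j$ is nonnegative on $T$,
and hence on $\Sf^1$ because $T$ is dense. Having mean zero it vanishes,
which is a contradiction. Thus there is a probability measure with finite
support in $T$ and the required integrals. We take its average with its
image under $\mu\mapsto-\mu$.
\end{proof}

For $a\in\C$ with $|a|<1$ set
$$
k_a(\mu)=\frac{\mu}{1-a\mu}=\mu+a\mu^2+a^2\mu^3+\cdots.
$$
Then
\begin{equation}\label{ka}
\mu^{-1}k_a=1+ak_a\;\;\mbox{and}\;\;
\int k_a\overline{k_b}\,dm=\frac{1}{1-a\bar b}.
\end{equation}
For any $a\in\C$, we denote by $e_a$ the character
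$e_a(z)=\exp(a\bar z-\bar az)$ of the plane.

Fix a finite subset $\Lambda$ of the open unit disc. Let
$$
\mathcal R_+=\spa\{\mu,\mu^2,k_a\colon a\in\Lambda\}
\;\;\mbox{and}\;\;
\mathcal R_-=\{\mu\mapsto\overline{\varphi(-\mu)}\colon
\varphi\in\mathcal R_+\}.
$$
Observe that $\mu k_a\in\mathcal R_+$ for $a\in\Lambda$, since it equals
$(k_a-\mu)/a$ if $a\neq0$ and $\mu^2$ if $a=0$. Let $\sigma$ be given by
Lemma \ref{quad} for the span of all products $\varphi\bar\psi$ with
$\varphi,\psi\in\mathcal R_-+\C+\mathcal R_+$. Inner products in
$L^2(\sigma)$ of such functions can then be computed from their Fourier
series. In particular, $\mathcal R_-$, $\C$ and $\mathcal R_+$ are
mutually orthogonal.

The ambient vector space is
$$
\mathcal H=L^2(\sigma,\C^2)\cong\C^{2n},
$$
where $n$ is the cardinality of the support of $\sigma$. We identify
$\C^2$ with the constant functions, and write
$\mathcal H_\pm=\mathcal R_\pm\otimes\C^2$. Let
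$j(c_1,c_2)=(-\bar c_2,\bar c_1)$ and
$$
(Jv)(\mu)=j\,v(-\mu).
$$
Then $J$ is antiunitary, $J^2=-I$, and $J$ interchanges $\mathcal H_+$ and
$\mathcal H_-$. It makes $\mathcal H$ into $\Hq^n$. The $J$-invariant
subspaces of complex dimension four form the totally geodesic submanifold
$G_2(\Hq^n)\subset G_4(\C^{2n})$, which we endow with the induced metric.

Multiplication by the function $E(z)$ in \eqref{E} is a unitary operator
of $\mathcal H$ that commutes with $J$. For a map $v\colon\C\to\mathcal H$
we have $\partial(Ev)=E\,Dv$ and $\bar\partial(Ev)=E\,\bar Dv$, where
$$
D=\partial+\mu\;\;\mbox{and}\;\;\bar D=\bar\partial-\mu^{-1}.
$$
These two operators commute, and they satisfy $JD=\bar DJ$ and
\begin{equation}\label{leib}
\partial\<v,w\>=\<Dv,w\>+\<v,\bar Dw\>,\qquad
\bar\partial\<v,w\>=\<\bar Dv,w\>+\<v,Dw\>.
\end{equation}

Given vectors $x_a\in\C^2$ for $a\in\Lambda$, define
$s\colon\C\to\mathcal H_+$ and $u\colon\C\to\C^2$ by
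$$
s=\sum_{a\in\Lambda}e_ak_ax_a\;\;\mbox{and}\;\;
u=\sum_{a\in\Lambda}e_ax_a.
$$
Thus $u$ is the coefficient of $\mu$ in $s$. From \eqref{ka} and
$\bar\partial e_a=ae_a$ we obtain
\begin{equation}\label{s}
\bar Ds=-u\;\;\mbox{and}\;\;
\|s\|^2=\sum_{a,b\in\Lambda}\frac{\<x_a,x_b\>}{1-a\bar b}\,e_{a-b}.
\end{equation}

\begin{lemma}\label{key}
Assume that $\|s\|\equiv1$, and set
$$
V_1=\C^2\oplus\C s\;\;\mbox{and}\;\;V_2=\C^2\oplus\C s\oplus\C Js.
$$
Then $f^1=EV_1\colon\C\to G_3(\C^{2n})$ and
$f^2=EV_2\colon\C\to G_2(\Hq^n)$ are minimal immersions with induced
metric $4|dz|^2$. The first one is totally real. For $\kappa=1,2$ we have
\begin{equation}\label{formula}
\|\alpha_{f^\kappa}\|^2
=1+\kappa\Big(|u|^4-\frac12|u|^2+|\partial u|^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
After conjugating by $E$, we may work with the bundle $V=V_\kappa$ and use
$D,\bar D$ in place of $\partial,\bar\partial$. Set $t=Js\in\mathcal H_-$,
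and let $c\in\C^2$ denote a constant vector.

By \eqref{s} we have $\<\bar Ds,s\>=0$. Since $\|s\|=1$, it follows from
\eqref{leib} that also $\<Ds,s\>=0$. Differentiating these two identities
gives
$$
\<D\bar Ds,s\>=-\|\bar Ds\|^2\;\;\mbox{and}\;\;
\<\bar DDs,s\>=-\|Ds\|^2.
$$
Hence
\begin{equation}\label{norm}
\|Ds\|^2=\|\bar Ds\|^2=|u|^2.
\end{equation}
As $Ds\in\mathcal H_+$ is orthogonal to $s$, it is orthogonal to $V$.
Moreover, $Dc=\mu c$, $\<\mu c,s\>=\<c,u\>$ and $Dt=J\bar Ds=-ju$.
Therefore
\begin{equation}\label{A}
A'c=\mu c-\<c,u\>s,\qquad A's=Ds,\qquad A't=0,
\end{equation}
where the last equation concerns only $\kappa=2$.

We now verify \eqref{harm}. For $v=c$, we have that
$$
\bar D(A'c)=-c-(\bar\partial\<c,u\>)s+\<c,u\>u
$$
lies in $V$, so the left hand side vanishes. Since
$\bar Dc\in\mathcal H_-$, the vector $\pi\bar Dc$ is zero if $\kappa=1$
and a multiple of $t$ if $\kappa=2$. Thus the right hand side vanishes as
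well. For $v=s$, we have
$$
\pi^\perp\bar D(A's)=\pi^\perp D\bar Ds=-A'u=A'(\pi\bar Ds).
$$
If $\kappa=2$ and $v=t$, both sides vanish because $A't=0$ and
$\bar Dt=JDs$ is orthogonal to $V$. Hence $f^\kappa$ is harmonic.

If $\kappa=1$, then $A''c=-\mu^{-1}c$ and $A''s=0$. If $\kappa=2$, then
$A''=JA'J^{-1}$. In both cases $A'$ takes values in $\mathcal H_+$ and
$A''$ in $\mathcal H_-$, and thus $A''^*A'=0$.

The coefficient of $\mu$ in $Ds$ is $\partial u$, and so
$\<A'c,A's\>=\<c,\partial u\>$. By \eqref{norm} and \eqref{A}, the matrix
of $P$ on $\C^2\oplus\C s$ is
$$
\begin{bmatrix}
I-uu^*&\partial u\\
(\partial u)^*&|u|^2
\end{bmatrix},
$$
and $Pt=0$ if $\kappa=2$. Consequently
$$
\tr P=2\;\;\mbox{and}\;\;
\tr P^2=2-2|u|^2+2|u|^4+2|\partial u|^2.
$$
If $\kappa=1$, then $Q$ is the orthogonal projection onto $\C^2$. Hence
$$
\tr Q=\tr Q^2=2\;\;\mbox{and}\;\;\tr PQ=2-|u|^2.
$$
If $\kappa=2$, then $Q=JPJ^{-1}$. Hence $\tr Q=2$ and
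$\tr Q^2=\tr P^2$. Since $Pt=0=Qs$ and $ju$ is orthogonal to $u$, we have
$$
\tr PQ=\tr\big((I-uu^*)(I-(ju)(ju)^*)\big)=2-2|u|^2.
$$
The result now follows from Lemma \ref{gauss} with $e=4$. For $\kappa=2$
we also use that $V_2$ is $J$-invariant and that $G_2(\Hq^n)$ is totally
geodesic.
\end{proof}

By \eqref{s}, the condition $\|s\|\equiv1$ requires weighted sums of the
products $\<x_a,x_b\>$ to cancel. The Fourier coefficients of $|u|^2$ are
the same sums without the weights. The point is that the former can vanish
while the latter do not.

\begin{lemma}\label{three}
Let $a\in\C$ satisfy $0<|a|<1/2$, and set $\rho=|a|^2$ and
$\Lambda=\{0,a,2a\}$. For $\tau\in\C$ let
$$
x_0=\lambda(1,0),\qquad x_a=\lambda(\tau,\bar\tau),\qquad
x_{2a}=\lambda(0,2\rho-1),
$$
where $\lambda>0$ is defined by
$$
\lambda^{-2}=1+\frac{2|\tau|^2}{1-\rho}+\frac{(1-2\rho)^2}{1-4\rho}.
$$
Then $\|s\|\equiv1$. The immersions $f^\kappa_{a,\tau}$ given by
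Lemma \ref{key} satisfy
\begin{equation}\label{final}
\|\alpha\|^2=C_0+C_1\re(\tau e_a)+2\kappa\re(\beta^2e_{2a}),
\qquad\beta=2\rho\lambda^2\tau,
\end{equation}
where $C_0$ and $C_1$ are real constants that depend only on $\kappa$,
$\rho$ and $|\tau|$.
\end{lemma}

\begin{proof}
We have
$$
\<x_a,x_0\>=\lambda^2\tau,\qquad
\<x_{2a},x_a\>=-(1-2\rho)\lambda^2\tau,\qquad
\<x_{2a},x_0\>=0.
$$
In the expression \eqref{s} for $\|s\|^2$, the coefficient of $e_{2a}$ is
zero and that of $e_a$ is
$$
\<x_a,x_0\>+\frac{\<x_{2a},x_a\>}{1-2\rho}=0.
$$
The constant term equals one by the choice of $\lambda$. Hence
$\|s\|\equiv1$.

On the other hand,
$$
|u|^2=h_0+2\re(\beta e_a)\;\;\mbox{and}\;\;
|\partial u|^2=h_1-4\rho(1-2\rho)\lambda^2\re(\tau e_a),
$$
where the constants $h_0$ and $h_1$ depend only on $\rho$ and $|\tau|$. We
substitute these into \eqref{formula}. The only term of frequency $\pm2a$
comes from $|u|^4$, and we obtain \eqref{final}.
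\end{proof}

\noindent\emph{Proof of Theorem \ref{main}:} Take $a=1/4$. The measure
$\sigma$, and hence $n$, depends only on $\Lambda=\{0,1/4,1/2\}$. Let
$f_\tau=f^\kappa_{a,\tau}$, with $\kappa=1$ in the complex case and
$\kappa=2$ in the quaternionic case. Adding a constant subspace and
enlarging the ambient vector space are totally geodesic embeddings of
Grassmannians. It therefore suffices to prove the statement for
$G_3(\C^{2n})$ and $G_2(\Hq^n)$, and then to take $N_0=2n$.

Let $d$ be a positive integer such that $\Z[i]$ contains $da$ and $d\mu$
for every $\mu$ in the support of $\sigma$. Then $E$ and $e_a$ are periodic
with respect to the lattice $\Gamma=\pi d\,\Z[i]$. By Lemmas \ref{key} and
\ref{three}, the maps $f_\tau$ induce minimal isometric immersions of the
flat torus $T^2=(\C/\Gamma,4|dz|^2)$. They depend real analytically on
$\tau\in\R$, and they are totally real if $\kappa=1$.

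Let $U(w)$ be the product of $E(w)$ with the matrix
$\mathrm{diag}(e_{-a}(w),e_a(w))$. This defines a unitary representation of
the plane on $\mathcal H$. It commutes with $J$ because the matrix lies in
$SU(2)$. If $\tau=0$, then
$$
s(z+w)=e_a(w)\,\mathrm{diag}(e_{-a}(w),e_a(w))\,s(z).
$$
Hence $f_0(z+w)=U(w)f_0(z)$, and part $(i)$ follows.

If $\tau>0$, then $\beta\neq0$. By \eqref{final}, the function
$\|\alpha_{f_\tau}\|^2$ is a nonconstant trigonometric polynomial, and so
it is not constant on any open subset. This proves part $(ii)$.

Isometries of the plane preserve the lengths of the frequencies of a
trigonometric polynomial and the moduli of its coefficients. Thus
\eqref{final} shows that congruent members of the family have the same
value of $|\beta|$. We have $\beta=2\rho\tau/(p_0+p_1\tau^2)$, where
$p_0\geq2$ and $p_1=2/(1-\rho)<3$. This function is strictly increasing for
$0\leq\tau\leq1/2$, which gives part $(iii)$.\qed
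\vspace{2ex}

\noindent\emph{Proof of Theorem \ref{presc}:} Up to an additive constant,
we may write
$$
q=\sum_{l=1}^r\re(\gamma_le_{b_l})
$$
with $r\geq1$, $\gamma_l\in\C$ and $b_l\neq0$. Choose $L>\max|b_l|$ and set
$a_l=b_l/(2L)$. Then $0<|a_l|<1/2$ and $e_{2a_l}(Lz)=e_{b_l}(z)$. For fixed
$a$, the map $\tau\mapsto\beta$ in Lemma \ref{three} is a local
diffeomorphism of $\C$ at the origin. Hence, for small $\epsilon$ there are
$\tau_l\in\C$ whose corresponding values satisfy
$$
\beta_l^2=\frac{r\epsilon\gamma_l}{8L^2}.
$$

Let $F$ be the orthogonal direct sum of the $2r$ subbundles
$f^1_{a_l,\tau_l}$ and $f^1_{a_l,-\tau_l}$. It takes values in a complex
Grassmannian that does not depend on $\epsilon$. The maps $A'$ and $A''$ of
$F$ are the direct sums of those of the summands. Thus Lemma \ref{gauss}
applies with $e=8r$. It shows that $F$ is minimal and totally real, and
that $\|\alpha_F\|^2$ is $1/(4r^2)$ times the sum of the corresponding
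functions of the summands. The middle terms in \eqref{final} for $\tau_l$
and $-\tau_l$ cancel. Therefore
$$
\|\alpha_F\|^2=\mathrm{const}
+\frac{1}{r^2}\sum_{l=1}^r\re(\beta_l^2e_{2a_l}).
$$
Set $f(z)=F(Lz)$, and divide the metric of the Grassmannian by $8rL^2$.
Then $f$ induces the metric $|dz|^2$, and
$$
\|\alpha_f\|^2=C+\frac{8L^2}{r}\sum_{l=1}^r\re(\beta_l^2e_{b_l})
=C+\epsilon q.\eqno\qed
$$

\section{Some comments}

\noindent $(1)$ In the complex case of Theorem \ref{main}, the image of
$A''$ is the bundle $\mu^{-1}E\,\C^2$ for every $\tau$. This is one of the
two Gauss bundles of a harmonic map in the sense of \cite{BW}. Hence the
family $f_\tau$ is an isometric deformation that preserves the Kaehler
angle and a Gauss map, but not the length of the second fundamental form.
\vspace{1ex}

\noindent $(2)$ One could try to lower the rank by starting from a single
copy of the surface in the Examples. The following observation shows that
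this yields nothing new.

\begin{proposition}
Assume that the vectors $x_a$, $a\in\Lambda$, are nonzero multiples of a
single vector and that $\|s\|$ is constant. Then $\Lambda$ consists of one
point.
\end{proposition}

\begin{proof}
Choose a real linear functional on $\C$ that is injective on $\Lambda$. Let
$a$ and $b$ be the points of $\Lambda$ where it is largest and smallest. The
character $e_{a-b}$ occurs exactly once in the sum \eqref{s}, with
coefficient $\<x_a,x_b\>/(1-a\bar b)\neq0$. Hence $a=b$.
\end{proof}

\noindent $(3)$ Composition with a homothetic totally geodesic immersion
preserves flatness and minimality, and multiplies $\|\alpha_f\|$ by a
constant. Applying this to the Cartan embedding of $G_3(\C^N)$, followed by
a translation, we obtain nonhomogeneous flat minimal tori in $SU(N)$ for
large $N$. The same then holds for every symmetric space that contains a
totally geodesic copy of such a group.
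\vspace{1ex}

\noindent $(4)$ We have not classified the flat minimal surfaces of compact
symmetric spaces. In particular, our construction does not decide whether
nonhomogeneous ones exist in $G_2(\C^N)$, or whether every flat minimal
surface is given by trigonometric polynomials, as ours are.

\end{document}
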